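\documentclass[11pt]{article}

\usepackage[hmargin=1.1in,vmargin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}

\title{A quadratic gain over the probabilistic lower bound\\ on $q$-perfect hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code over an alphabet of size $q$ is a perfect $q$-hash code if any $q$ of its words take $q$ different values in some coordinate. Let $R_q$ be the largest asymptotic rate of such codes, and put $p=q!/q^q$. Random coding gives $R_q\ge B_q:=\frac1{q-1}\log_2\frac1{1-p}$. For large $q$, Xing and Yuan showed that $R_q-B_q$ is at least of order $p^3$, and Li and Shi recently raised this to $p^{2+\epsilon}$ for every fixed $\epsilon>0$.

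We remove the $\epsilon$ and prove that $R_q\ge B_q+p^2/25$ for \emph{all sufficiently large} $q$. The inner code of our construction is the code of differences along the edges of a complete graph on about $1/p$ vertices, and we analyse it by a cluster expansion. We also raise the lower bound on $R_4$ from $0.0495$ to $0.0509$.
\end{abstract}

\section{Introduction}
For many problems on codes, the best known construction is to choose words at random and delete the few that cause trouble. When such a bound can be beaten, one would like to know by how much, and which structure is responsible. This paper studies these questions for perfect hash codes.

Let $[q]=\{1,\dots,q\}$. We call $C\subseteq[q]^n$ a perfect $q$-hash code if any $q$ distinct words of $C$ have pairwise distinct entries in at least one coordinate. The coordinates of such a code form a perfect hash family on the set $C$, an object used for instance to derandomize color-coding \cite{AYZ}. The same codes describe zero-error list decoding on the $q/(q-1)$ channel \cite{E88}. Let $M(n,q)$ be the largest size of a perfect $q$-hash code of length $n$. Throughout the paper we write
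\[
R_q=\limsup_{n\to\infty}\frac{\log_2M(n,q)}{n},\qquad p=\frac{q!}{q^q},\qquad B_q=\frac1{q-1}\log_2\frac1{1-p}.
\]
By Stirling's formula, $p=(1+o(1))\sqrt{2\pi q}\,e^{-q}$.

The upper bound $R_q\le qp$ is due to Fredman and Koml\'os \cite{FK}. It has since been lowered, for $q=4$ by Dalai, Guruswami and Radhakrishnan \cite{DGR} among others, and for larger $q$ by Guruswami and Riazanov \cite{GR} and by Costa and Dalai \cite{CD}.

In the other direction, the probabilistic lower bound is $R_q\ge B_q$ \cite{FK,K86}. K\"orner and Marton \cite{KM} beat it for $q=3$ by concatenation, and their bound on $R_3$ was recently improved by Yuan and Zhu \cite{YZ} and by Bhandari and Khetan \cite{BK}. Xing and Yuan \cite{XY} observed that the inner code of a concatenation need not be a hash code. With inner codes of lengths $3$ and $4$ they proved that $R_q-B_q=\Omega(p^3)$ as $q\to\infty$. The work closest to ours is that of Li and Shi \cite{LS}. They proved that $R_q>B_q$ for every $q\ge3$, and that for each fixed $\epsilon>0$ and all sufficiently large $q$,
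\begin{equation}\label{eq:LS}
R_q\ge B_q+e^{-(2+\epsilon)q}.
\end{equation}
To our knowledge, \eqref{eq:LS} is the best lower bound available for large $q$.

We first recall where these gains come from. Suppose that the alphabet is an abelian group and that three coordinates of the inner code have the form $x,y,x+y$. By theorems of Eberhard, Manners and Mrazovi\'c \cite{EMM} and of Eberhard \cite{Ebe}, for a suitable group the probability that all three separate $q$ random codewords has order $qp^3$ rather than $p^3$. This excess enters the inclusion-exclusion formula with a favourable sign. The inner codes of Xing and Yuan contain a bounded number of such triples. The idea of Li and Shi is to use exponentially long inner codes, built from simplex codes, which contain very many of them. Their estimate \cite[Theorem 1.3]{LS} holds for lengths up to $e^{(1-\epsilon)q}$. In that range $q$ random inner codewords are rarely separated, and the third term of the inclusion-exclusion formula determines the gain.

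Our inner code has one coordinate $x_i-x_j$ for each edge $ij$ of the complete graph on $r$ vertices. It exists over every abelian group, and $r$ can be tuned freely. We take $r$ of order $1/p$, so the length has order $p^{-2}$. The reason for this choice is as follows. Given $q$ codewords, let $s_i$ be the sum of their $q$ values of $x_i$. If the elements of the group add up to zero, then the edge $ij$ can separate the codewords only when $s_i=s_j$. By convexity this happens on at least $\frac{r^2}{2q}-\frac r2$ edges, \emph{whichever} codewords are chosen. A random code has no such protection against a shortage of usable coordinates.

At this length the expected number of separating coordinates is exponentially large in $q$, and cycles of every length contribute to the gain at the same order as triangles. We therefore expand a logarithm instead of the failure probability itself. After summing over $r$, the failure probability becomes the partition function of a repulsive gas, whose logarithm is a sum over connected graphs (the Mayer expansion; see \cite{SS}). Trees contribute exactly what they do for a random code, and graphs with one cycle produce the gain. All other graphs are shown to be negligible by means of Penrose's tree identity \cite{Pen}. Keeping the trees and the cycles is a familiar approximation for hard spheres in high dimension \cite{FP}; here we need it with a proved error term. The outcome is the following theorem.

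\begin{theorem}\label{thm:main}
For every sufficiently large $q$ with $q\not\equiv2\pmod4$, one has
\[
R_q\ge B_q+\frac1{18}\left(\frac{q!}{q^q}\right)^2.
\]
For every sufficiently large $q$ with $q\equiv2\pmod4$, one has
\[
R_q\ge B_q+\frac1{25}\left(\frac{q!}{q^q}\right)^2.
\]
In particular, $R_q\ge B_q+\frac q4e^{-2q}$ for all sufficiently large $q$.
\end{theorem}

Thus \eqref{eq:LS} holds with $\epsilon=0$, and with an extra factor of order $q$. Since $R_q>B_q$ for each of the finitely many remaining $q\ge3$ by \cite[Theorem 1.1]{LS}, we also obtain a uniform statement.

\begin{cor}
There is an absolute constant $c>0$ such that $R_q\ge B_q+c\,(q!/q^q)^2$ for every $q\ge3$.
\end{cor}

As in \cite{XY,LS}, the improvement concerns the excess over $B_q$ and not the leading term, and we do not compute the threshold for $q$. We do not know whether the exponent $2$ can be lowered.

For $q=4$, the best bound we know of is the rate $0.049586$ of \cite[Corollary 3.6]{XY}, while $B_4\approx0.04734$. An inner code of length $9$, in which the number of usable coordinates is again nearly constant, does better.

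\begin{theorem}\label{thm:four}
One has $R_4\ge\frac1{27}\log_2\frac{16384}{6319}>0.0509$.
\end{theorem}

Section 2 recalls the concatenation bound and introduces our inner codes. Section 3 contains the main argument, which bounds $R_q$ in terms of the densities of triangles and quadrilaterals. We evaluate these densities for $q\not\equiv2\pmod4$ in Section 4 and for $q\equiv2\pmod4$ in Section 5. Section 6 proves Theorem \ref{thm:four} and uses only Lemma \ref{lm:concat}.

\section{Difference codes and concatenation}
\subsection{The concatenation bound}
A coordinate \emph{separates} the $q$-ary words $\bc_1,\dots,\bc_q$ if their entries in that coordinate are pairwise distinct. For a nonempty $q$-ary code $C$, let $F(C)$ be the probability that no coordinate separates $q$ words drawn from $C$ independently and uniformly. Repetitions are allowed, so $F(C)>0$. The next lemma is \cite[Lemma 2.3]{XY}, in the notation of \cite{LS}. We include the short proof.

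\begin{lemma}[\cite{XY}]\label{lm:concat}
If $C$ is a nonempty $q$-ary code of length $n\ge1$, then
\[
R_q\ge-\frac{\log_2F(C)}{(q-1)n}.
\]
\end{lemma}
\begin{proof}
We may assume that $F=F(C)<1$. Let $N$ be large, and draw $M=\lfloor F^{-N/(q-1)}\rfloor$ independent uniform words from $C^N$. The expected number of $q$-element sets of indices whose words are not separated is $\binom MqF^N\le M/2$. Fix an outcome with at most $M/2$ such sets and delete one index from each. At least $M/2\ge q$ words remain. Any $q$ of them are separated, so in particular they are distinct. They form a perfect $q$-hash code of length $nN$, and we let $N\to\infty$.
\end{proof}

\subsection{Difference codes}
Let $G$ be an abelian group of order $q$, which serves as the alphabet, and put $\sigma_G=\sum_{g\in G}g$. Let $U$ be a subgroup of $G$ that contains $\sigma_G$.

\begin{defn}
For $r\ge2$, the difference code $C_r(G,U)$ is the code of length $\binom r2$ given by
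\[
C_r(G,U)=\left\{(x_i-x_j+y_{ij})_{1\le i<j\le r}:\ x_i\in G,\ y_{ij}\in U\right\}.
\]
\end{defn}

\begin{rmk}
Up to equivalence, the inner codes of length $3$ in \cite{XY} are the codes $C_3(G,U)$ with $|U|\le2$. In particular, the use of a subgroup $U$ when $\sigma_G\ne0$ comes from that paper.
\end{rmk}

Let $V=G^q$, and let $S\subseteq V$ be the set of vectors with pairwise distinct entries. By a \emph{kernel} we mean a function $K:V\to[0,1]$ with mean $p$ such that $K(-\bv)=K(\bv)$ for all $\bv$. For a kernel $K$ and $r\ge0$, put
\[
z_r(K)=\E\prod_{1\le i<j\le r}\bigl(1-K(\bv_i-\bv_j)\bigr).
\]
Here and below, $\bv_1,\bv_2,\dots$ are independent and uniform in $V$. Note that $z_0(K)=z_1(K)=1$.

\begin{lemma}\label{lm:kernel}
Define
\begin{equation}\label{eq:K}
K(\bv)=\Pr_{\by\in U^q}[\bv+\by\in S].
\end{equation}
Then $K$ is a kernel that vanishes outside a subgroup of $V$ of index $q/|U|$, and $F(C_r(G,U))=z_r(K)$ for every $r\ge2$.
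\end{lemma}
\begin{proof}
We have $S=-S$ and $|S|=p|V|$, so $K$ is a kernel. The entries of a vector in $S$ add up to $\sigma_G\in U$. Hence $K$ vanishes outside the subgroup of vectors whose entries add up to an element of $U$, which has index $q/|U|$.

The code is the image of a group homomorphism, so uniform $x_i$ and $y_{ij}$ give a uniform codeword. For $q$ independent codewords, collect the $q$ values of $x_i$ in a vector $\bv_i\in V$ and the $q$ values of $y_{ij}$ in a vector $\by_{ij}\in U^q$. The coordinate $ij$ separates the codewords if and only if $\bv_i-\bv_j+\by_{ij}\in S$. Given $\bv_1,\dots,\bv_r$, these events are independent and have probabilities $K(\bv_i-\bv_j)$.
\end{proof}

The constant kernel $K\equiv p$ has $z_r(p)=(1-p)^{\binom r2}$, which corresponds to the probabilistic bound. Our task is to compare $z_r(K)$ with $z_r(p)$.

\section{Lower bounds from difference codes}
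In the first two subsections, $K$ is any kernel that vanishes outside a subgroup $H\subseteq V$ of index $b$.

\subsection{Graphs with few cycles}
For a simple graph $\Gamma$ on the vertex set $[k]$, define its density by
\[
t(\Gamma)=\E\prod_{ij\in E(\Gamma)}K(\bv_i-\bv_j).
\]
By translation invariance, this expectation does not change if one of the $\bv_i$ is fixed. Hence $t$ is multiplicative over two graphs that share at most one vertex. It follows that $t(\Gamma)$ is the product of the densities of the blocks of $\Gamma$, and that each bridge contributes a factor $p$.

We normalize convolution by $(f*g)(\bv)=\E_{\bv'}f(\bv')g(\bv-\bv')$ and write $K_j$ for the $j$-fold convolution of $K$. For a character $\chi$ of $V$, let $\widehat K(\chi)=\E[K\overline\chi]$. These numbers are real, they satisfy $|\widehat K(\chi)|\le p$, and $K_j=\sum_\chi\widehat K(\chi)^j\chi$. The density of a cycle of length $j\ge3$ is $K_j(0)=\kappa_jp^j$, where
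\[
\kappa_j:=\sum_\chi\bigl(\widehat K(\chi)/p\bigr)^j.
\]
Let $H^\perp$ be the set of the $b$ characters that are trivial on $H$. For $\chi\in H^\perp$ we have $\widehat K(\chi)=p$. Put
\[
\eta:=\kappa_4-b=\sum_{\chi\notin H^\perp}\bigl(\widehat K(\chi)/p\bigr)^4\ge0,\qquad
\kappa:=\max\{\kappa_3,\kappa_4\},\qquad \delta:=\kappa^2p+\eta.
\]
Then
\begin{equation}\label{eq:cycles}
|\kappa_j-b|\le\sum_{\chi\notin H^\perp}\bigl|\widehat K(\chi)/p\bigr|^j\le\eta\qquad\text{for all }j\ge4.
\end{equation}
In particular, $b\le\kappa$ and $0\le\kappa_j\le\kappa$ for all $j\ge3$.

A tree on $k$ vertices has density $p^{k-1}$. A connected graph with $k$ vertices and $k$ edges has density $\kappa_jp^k$, where $j$ is the length of its cycle. For graphs with one more edge, an upper bound is enough.

\begin{lemma}\label{lm:two}
If $\Gamma$ is connected and has $k$ vertices and $k+1$ edges, then $t(\Gamma)\le2\delta p^k$.
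\end{lemma}
\begin{proof}
Apart from bridges, the blocks of $\Gamma$ are either two cycles or a single theta graph, that is, a union of three internally disjoint paths with the same two ends. In the first case, $t(\Gamma)\le\kappa^2p^{k+1}\le\delta p^k$.

In the second case, each bridge accounts for one vertex and one factor $p$, so we may assume that $\Gamma$ is a theta graph. Let its paths have lengths $a\le i\le j$. Then $k=a+i+j-1$, and $i\ge2$ because $\Gamma$ is simple. Averaging over the inner vertices of the paths gives $t(\Gamma)=\E[K_aK_iK_j]$.

For $\ell\ge2$, write
\[
K_\ell=bp^\ell1_H+L_\ell,\qquad L_\ell=\sum_{\chi\notin H^\perp}\widehat K(\chi)^\ell\chi.
\]
Parseval's identity and \eqref{eq:cycles} give $\E[L_\ell^2]\le\eta p^{2\ell}$. We also have $\E[K_a]=p^a$, and $0\le K_a\le p^{a-1}$ since $0\le K\le1$. Therefore
\[
\E[K_aK_\ell^2]\le2b^2p^{2\ell}\,\E[K_a]+2p^{a-1}\,\E[L_\ell^2]\le2(b^2p+\eta)p^{a+2\ell-1}\le2\delta p^{a+2\ell-1}.
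\]
By the Cauchy--Schwarz inequality, $t(\Gamma)\le\bigl(\E[K_aK_i^2]\,\E[K_aK_j^2]\bigr)^{1/2}\le2\delta p^{a+i+j-1}$.
\end{proof}

\subsection{The cluster expansion}
For $k\ge1$, let
\[
c_k=\sum_{\Gamma}(-1)^{|E(\Gamma)|}\,t(\Gamma),
\]
where $\Gamma$ runs over the connected graphs on $[k]$. Let $a_{k,j}$ be the number of connected graphs on $[k]$ that have $k$ edges and whose cycle has length $j$. The next lemma lets us avoid estimating any graph with more than $k+1$ edges.

\begin{lemma}\label{lm:penrose}
For every $k\ge1$, one has $|c_k|\le k^{k-2}p^{k-1}$ and
\[
\Bigl|c_k-k^{k-2}(-p)^{k-1}-(-p)^k\sum_{j=3}^ka_{k,j}\kappa_j\Bigr|\le k^{k+2}\delta p^k.
\]
\end{lemma}
\begin{proof}
Give the edges of the complete graph on $[k]$ distinct weights. For a spanning tree $T$, let $X(T)$ be the set of edges $e\notin T$ that are heavier than every edge on the path of $T$ between the ends of $e$. A connected graph $\Gamma$ has a unique minimum spanning tree, and this tree is $T$ if and only if $T\subseteq E(\Gamma)\subseteq T\cup X(T)$. Write $\xi_e=K(\bv_i-\bv_j)$ for $e=ij$. Grouping the graphs by their minimum spanning trees, we obtain the Penrose identity (see \cite{Pen,SS})
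\begin{equation}\label{eq:penrose}
c_k=(-1)^{k-1}\sum_T\E\Bigl[\prod_{e\in T}\xi_e\prod_{e\in X(T)}(1-\xi_e)\Bigr].
\end{equation}
There are $k^{k-2}$ trees and $0\le\xi_e\le1$, so the first claim follows.

For the second claim, we substitute into \eqref{eq:penrose} the Bonferroni inequalities
\[
0\le\prod_{e\in X(T)}(1-\xi_e)-\Bigl(1-\sum_{e\in X(T)}\xi_e\Bigr)\le\sum_{\{e,e'\}\subseteq X(T),\ e\ne e'}\xi_e\xi_{e'}.
\]
The term $1$ contributes $k^{k-2}(-p)^{k-1}$. Each connected graph with $k$ edges equals $T\cup\{e\}$ for exactly one pair $(T,e)$ with $e\in X(T)$, so the linear terms contribute $(-p)^k\sum_ja_{k,j}\kappa_j$. The error is at most the sum of $t(T\cup\{e,e'\})$ over all $T$ and $\{e,e'\}$. This sum has at most $k^{k-2}\cdot k^4/8$ terms, and each is at most $2\delta p^k$ by Lemma \ref{lm:two}.
\end{proof}

From now on, fix a real number $u>0$ such that
\begin{equation}\label{eq:u}
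w:=ue^u<1/e,
\end{equation}
and define
\[
Z(K)=\sum_{r\ge0}\frac{(w/p)^r}{r!}\,z_r(K).
\]

\begin{lemma}\label{lm:logZ}
One has
\[
\ln Z(K)=\frac1p\sum_{k\ge1}\frac{(-1)^{k-1}k^{k-2}w^k}{k!}+\sum_{j\ge3}\kappa_j\frac{(-u)^j}{2j}+O(\delta),
\]
where the implied constant depends only on $u$.
\end{lemma}
\begin{proof}
Expanding the product shows that $z_r(K)$ is the sum of $(-1)^{|E(\Gamma)|}t(\Gamma)$ over all graphs $\Gamma$ on $[r]$. The summand is multiplicative over connected components. Hence the exponential formula gives
\[
\sum_{r\ge0}z_r(K)\frac{x^r}{r!}=\exp\Bigl(\sum_{k\ge1}c_k\frac{x^k}{k!}\Bigr)
\]
as formal power series. By Lemma \ref{lm:penrose} and $k^k\le e^kk!$, both sides are analytic for $|x|<1/(ep)$. So we may take $x=w/p$, and $\ln Z(K)=\sum_kc_k(w/p)^k/k!$.

Now insert the estimate for $c_k$ from Lemma \ref{lm:penrose}. The trees give the first sum in the statement. The errors add up to at most $\delta\sum_kk^2(ew)^k=O(\delta)$. What remains is
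\[
\sum_{j\ge3}\kappa_j\sum_{k\ge j}a_{k,j}\frac{(-w)^k}{k!},
\]
which converges absolutely because $\kappa_j\le\kappa$ and $\sum_ja_{k,j}\le k^k$.

Let $\mT(x)=\sum_{k\ge1}k^{k-1}x^k/k!$ be the generating function of rooted labelled trees. It satisfies $\mT(x)=xe^{\mT(x)}$ for $|x|<1/e$. A graph counted by $a_{k,j}$ is an unoriented cycle of $j$ rooted trees, so $\sum_ka_{k,j}x^k/k!=\mT(x)^j/(2j)$; see \cite[Section II.5]{FS}. Finally, the real number $y=-\mT(-w)$ satisfies $ye^y=w$, and hence $y=u$. This gives the second sum in the statement.
\end{proof}

\subsection{Choosing the length}
The quantity $Z(K)$ mixes codes of all lengths. We now extract a single code with at most about $u/p$ vertices.

\begin{lemma}\label{lm:length}
Put $r_0=(1+1/q)u/p+1$. For every kernel $K$, there is an integer $r$ with $0\le r\le r_0$ such that
\[
z_r(K)\le(q+1)\,\frac{Z(K)}{Z(p)}\,(1-p)^{\binom r2}.
\]
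\end{lemma}
\begin{proof}
The numbers $\nu_r=(w/p)^r(1-p)^{\binom r2}/(r!\,Z(p))$, $r\ge0$, add up to $1$. For $r\ge1$ they satisfy $pr(1-p)^{-(r-1)}\nu_r=w\nu_{r-1}$, and therefore
\[
\sum_{r\ge1}pr(1-p)^{-(r-1)}\nu_r=w.
\]
If $r>r_0$, then $pr(1-p)^{-(r-1)}\ge pr\,e^{p(r-1)}\ge(1+1/q)w$. It follows that $\sum_{r>r_0}\nu_r\le q/(q+1)$. Consequently,
\[
\frac{Z(K)}{Z(p)}=\sum_{r\ge0}\nu_r\frac{z_r(K)}{z_r(p)}\ge\frac1{q+1}\min_{0\le r\le r_0}\frac{z_r(K)}{z_r(p)}.\qedhere
\]
\end{proof}

For a real number $\tau$, define
\begin{equation}\label{eq:gamma}
\gamma(\tau,u)=\frac{\tau u}3-\frac{u^2}4+\frac{u^3}5-\frac{u^4}6+\cdots.
\end{equation}
The series converges, since \eqref{eq:u} forces $u<1$.

\begin{theorem}\label{thm:general}
Let $h$, $\tau$ and $u$ be fixed, where $u>0$ satisfies \eqref{eq:u} and $\gamma(\tau,u)>0$. Let $q$ tend to infinity through a set of integers. Suppose that for each such $q$ we are given an abelian group $G$ of order $q$ and a subgroup $U$ of order $h$ containing $\sigma_G$, and that the kernel \eqref{eq:K} satisfies
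\[
\kappa_3=(\tau+o(1))\frac qh\qquad\text{and}\qquad\kappa_4=(1+o(1))\frac qh.
\]
Then
\[
R_q\ge B_q+\left(\frac{\gamma(\tau,u)}{h\ln2}-o(1)\right)p^2.
\]
\end{theorem}
\begin{proof}
Write $\gamma=\gamma(\tau,u)$. By Lemma \ref{lm:kernel} we may take $b=q/h$. Then $\eta=o(q)$ and $\kappa=O(q)$. As $q^2p\to0$, we get $\delta=o(q)$. For the constant kernel we take $H=V$, and then $\kappa_j=1$ for all $j$ and $\delta=p$.

Apply Lemma \ref{lm:logZ} to both kernels and subtract. The terms of order $1/p$ cancel exactly. Using \eqref{eq:cycles} for $j\ge4$, we obtain
\[
\ln\frac{Z(K)}{Z(p)}=\sum_{j\ge3}(\kappa_j-1)\frac{(-u)^j}{2j}+o(q)
=\frac qh\Bigl(-\frac{\tau u^3}6+\sum_{j\ge4}\frac{(-u)^j}{2j}\Bigr)+o(q)
=-(\gamma+o(1))\frac{qu^2}{2h}.
\]
Since $\ln(q+1)=o(q)$, Lemma \ref{lm:length} provides an integer $r\le(1+o(1))u/p$ with
\[
-\ln z_r(K)\ge\binom r2\ln\frac1{1-p}+(\gamma-o(1))\frac{qu^2}{2h}.
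\]
For large $q$ the last term is positive, so $z_r(K)<1$ and $r\ge2$. We may therefore use $C_r(G,U)$ as the inner code. Lemmas \ref{lm:concat} and \ref{lm:kernel} give
\[
R_q\ge\frac{-\ln z_r(K)}{(q-1)\binom r2\ln2}\ge B_q+\frac{(\gamma-o(1))\,qu^2}{h(q-1)r^2\ln2}\ge B_q+\left(\frac{\gamma}{h\ln2}-o(1)\right)p^2.\qedhere
\]
\end{proof}

We shall use the value $u=0.278$. It satisfies \eqref{eq:u}, because $ue^u<0.3672<1/e$. The terms of \eqref{eq:gamma} after the first alternate in sign and decrease in absolute value, so
\begin{equation}\label{eq:num}
\gamma(\tau,0.278)\ge\frac{\tau u}3-\frac{u^2}4+\frac{u^3}5-\frac{u^4}6>\frac{0.278\,\tau}3-0.01602.
\end{equation}

\section{A quadratic gain for $q\not\equiv2\pmod4$}
It remains to evaluate $\kappa_3$ and $\kappa_4$. For $\by=(y_1,\dots,y_q)\in V$, let $N_d(\by)$ be the number of tuples $(\pi_1,\dots,\pi_d)\in S^d$ with $\pi_1+\dots+\pi_d=\by$. Adding up the entries shows that $N_d(\by)=0$ unless $\sum_iy_i=d\sigma_G$. Note also that $2\sigma_G=0$. We use the following two results of Eberhard, the first of which extends the main theorem of \cite{EMM}.

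\begin{prop}[{\cite[Theorems 1.3 and 1.4]{Ebe}}]\label{prop:ebe}
Let $G$ be an abelian group of order $q$ and let $\by\in G^q$. The following estimates hold as $q\to\infty$, uniformly in $G$ and $\by$.
\begin{enumerate}
\item[(i)] If $\sum_iy_i=\sigma_G$, then $N_3(\by)=(\mathfrak S(\by)+o(1))\,q!^3/q^{q-1}$, where
\[
\mathfrak S(\by)=\exp\Bigl(-\frac1{2q^2}\sum_{g\in G}|\{i:y_i=g\}|^2\Bigr).
\]
\item[(ii)] If $\sum_iy_i=0$, then $N_4(\by)=(1+O(1/q))\,q!^4/q^{q-1}$.
\end{enumerate}
\end{prop}

The $d$-fold convolution of $1_S$ equals $N_d/q^{q(d-1)}$, and a sum of independent uniform elements of $U^q$ is uniform in $U^q$. Hence the kernel \eqref{eq:K} satisfies
\begin{equation}\label{eq:kappa}
\kappa_d=\frac{K_d(0)}{p^d}=q\cdot\E_{\by\in U^q}\left[\frac{N_d(\by)}{q!^d/q^{q-1}}\right].
\end{equation}

\begin{theorem}\label{thm:not2}
For every sufficiently large $q\not\equiv2\pmod4$, one has $R_q\ge B_q+p^2/18$.
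\end{theorem}
\begin{proof}
Take $G=\ZZ_q$ if $q$ is odd, and $G=\ZZ_2\times\ZZ_{q/2}$ if $4$ divides $q$. The element $\sigma_G$ is the sum of the elements of order $2$, so $\sigma_G=0$ in both cases. Take $U=\{0\}$. By \eqref{eq:kappa} and Proposition \ref{prop:ebe} with $\by=0$,
\[
\kappa_3=(e^{-1/2}+o(1))q\qquad\text{and}\qquad\kappa_4=q+O(1).
\]
Since $e^{-1/2}>0.6065$, inequality \eqref{eq:num} gives $\gamma(e^{-1/2},0.278)>0.0401$. We apply Theorem \ref{thm:general} with $h=1$ and note that $0.0401/\ln2>0.0578>1/18$.
\end{proof}

\section{A quadratic gain for $q\equiv2\pmod4$}
If $q\equiv2\pmod4$, then every abelian group of order $q$ has exactly one element of order $2$. Thus $\sigma_G\ne0$, and $U$ cannot be trivial. We take $G=\ZZ_q$ and $U=\{0,q/2\}$, so that $\sigma_G=q/2\in U$. The value of $\kappa_3$ in the next lemma was computed by Li and Shi \cite[Section 2.2]{LS}.

\begin{lemma}\label{lm:2mod4}
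For this choice of $G$ and $U$, one has $\kappa_3=(e^{-1/4}+o(1))q/2$ and $\kappa_4=q/2+O(1)$.
\end{lemma}
\begin{proof}
Let $\by$ be uniform in $U^q$ and let $m$ be the number of its nonzero entries. Then $\sum_iy_i$ equals $\sigma_G$ if $m$ is odd and equals $0$ if $m$ is even. Each case has probability $1/2$. Only even $m$ contribute to $\kappa_4$, so its value follows from \eqref{eq:kappa} and Proposition \ref{prop:ebe}(ii).

Only odd $m$ contribute to $\kappa_3$. We have
\[
\mathfrak S(\by)=\exp\Bigl(-\frac{m^2+(q-m)^2}{2q^2}\Bigr)=\exp\Bigl(-\frac14-\Bigl(\frac mq-\frac12\Bigr)^2\Bigr).
\]
Hence $\E\,|\mathfrak S(\by)-e^{-1/4}|\le\E\,(m/q-1/2)^2=1/(4q)$. The value of $\kappa_3$ now follows from \eqref{eq:kappa} and Proposition \ref{prop:ebe}(i).
\end{proof}

\begin{theorem}\label{thm:2}
For every sufficiently large $q\equiv2\pmod4$, one has $R_q\ge B_q+p^2/25$.
\end{theorem}
\begin{proof}
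Since $e^{-1/4}>0.7788$, inequality \eqref{eq:num} gives $\gamma(e^{-1/4},0.278)>0.0561$. By Lemma \ref{lm:2mod4}, Theorem \ref{thm:general} applies with $h=2$, and $0.0561/(2\ln2)>0.0404>1/25$.
\end{proof}

Theorems \ref{thm:not2} and \ref{thm:2} prove Theorem \ref{thm:main}. Its last assertion holds because $p^2\ge2\pi qe^{-2q}$ and $2\pi/25>1/4$.

\section{A lower bound on $R_4$}
The inner code used for $q=4$ in \cite{XY} is the $[5,2]$ MDS code over $\F_4$, which has $16$ words. We use a code with $32$ words that is linear only over $\F_2$. It comes from a classical partial spread \cite{Beu}.

Let $D$ be a two-dimensional $\F_2$-subspace of $\F_8$, and let $W=D\oplus\F_8$, a space of dimension $5$ over $\F_2$. Consider the nine two-dimensional subspaces
\[
W_a=\{(x,ax):x\in D\}\quad(a\in\F_8),\qquad W_\infty=\{(0,x):x\in D\}.
\]
Any two of them meet only in $0$, and together they span $W$. Identify the dual space of each $W_a$ with $\F_2^2$, and define the quaternary code
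\[
C=\left\{(\phi|_{W_a})_{a\in\F_8\cup\{\infty\}}:\ \phi\in W^*\right\}
\]
of length $9$, where $W^*$ is the space of linear maps $W\to\F_2$.

\begin{lemma}\label{lm:four}
One has $F(C)=6319/16384$.
\end{lemma}
\begin{proof}
Let $\phi_1,\dots,\phi_4\in W^*$ be independent and uniform. Put
\[
s=\phi_1+\phi_2+\phi_3+\phi_4,\qquad \Phi=(\phi_1+\phi_2,\ \phi_1+\phi_3):W\to\F_2^2.
\]
Then $s$ and $\Phi$ are independent uniform linear maps. Four elements of $\F_2^2$ are distinct if and only if the first three are distinct and the sum of all four is zero. So the coordinate $a$ separates the four words if and only if $s$ vanishes on $W_a$ and $\Phi$ is injective on $W_a$.

Let $j$ be the number of subspaces $W_a$ on which $s$ vanishes, and write $s(x,y)=s_1(x)+s_2(y)$. Suppose first that $s_2\ne0$. As $a$ runs over $\F_8$, the map $x\mapsto s_2(ax)$ runs over all linear maps $\F_8\to\F_2$, so it agrees with $s_1$ on $D$ for exactly two values of $a$. Moreover, exactly one nonzero $s_2$ vanishes on $D$. This gives $4$ maps $s$ with $j=3$ and $24$ with $j=2$. The $3$ maps with $s_2=0$ and $s_1\ne0$ have $j=1$, and $s=0$ has $j=9$.

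In each case we compute the probability that $\Phi$ is injective on none of these $j$ subspaces. A uniform $2\times2$ matrix over $\F_2$ is invertible with probability $3/8$, and the restrictions of $\Phi$ to two different subspaces $W_a$ are independent. So the probability is $5/8$ for $j=1$ and $25/64$ for $j=2$.

If $j=3$, the three subspaces are pairwise complementary in the four-dimensional space $\ker s$. In suitable bases, the restrictions of $\Phi$ to them are $P$, $Q$ and $P+Q$, where $P$ and $Q$ are independent uniform matrices. All three are invertible if and only if $P$ is invertible and $P^{-1}Q$ is one of the two matrices with no eigenvalue in $\F_2$. This has probability $6\cdot2/256=3/64$. By inclusion-exclusion, none is invertible with probability $1-3\cdot\frac38+3\cdot\frac9{64}-\frac3{64}=\frac14$.

Finally, let $j=9$. If $\Phi$ has rank $2$, then its kernel has only $7$ nonzero vectors, so it meets one of the nine subspaces trivially. Hence the words fail to be separated exactly when $\Phi$ has rank at most $1$. This has probability $(1+31\cdot3)/1024=47/512$.

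Adding up the four cases, we obtain
\[
F(C)=\frac1{32}\left(3\cdot\frac58+24\cdot\frac{25}{64}+4\cdot\frac14+\frac{47}{512}\right)=\frac{6319}{16384}.\qedhere
\]
\end{proof}

Theorem \ref{thm:four} follows from Lemma \ref{lm:four} and Lemma \ref{lm:concat} with $q=4$ and $n=9$.

\end{document}
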